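# On the Optimal Time Complexity of Asynchronous Distributed Convex Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ agents that minimize a sum of private convex functions, where agent $i$ needs time $\tau_i$ to evaluate a subgradient. Accelerated methods for this problem typically move at the pace of the slowest agent. We present an asynchronous accelerated method and a matching lower bound for all randomized algorithms. Together they show that, up to absolute constants, the optimal error at time $T$ is the sum of the errors that the agents would attain separately. For smooth functions, the optimal time is therefore governed by a quadratic mean of the $\tau_i$. For smooth problems on an arbitrary network with link delays, we determine the optimal time up to a factor $O(\sqrt{\log n})$ and an additive logarithmic term.

## I. Introduction

We study the problem
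$$\min_{x\in X}\ F(x)=\sum_{i=1}^n f_i(x),\tag{1}$$
where $X\subset\mathbb R^q$ is closed and convex, and a minimizer $x^*$ lies within distance $R$ of a given point $x^0\in X$. The convex function $f_i$ is available only to agent $i$. It has a smoothness constant $L_i$ and a nonsmoothness constant $M_i$, and one subgradient evaluation takes time $\tau_i$. Such problems arise when private data sets are held by machines of unequal speed. We ask how much *wall-clock time* is needed to reach error $\epsilon$.

Two gaps have kept this question open. First, the synchronous accelerated method solves smooth problems in time $O(\tau_{\max}R\sqrt{L/\epsilon})$, where $L=\sum_iL_i$. The factor $\tau_{\max}$ is unavoidable if only $F$ is assumed to be smooth, but the optimal dependence on $\tau_1,\dots,\tau_n$ has not been known under the usual assumption that each $f_i$ is regular. Second, under that assumption, the standard lower bounds for networks hold on specially chosen graphs. They do not say what is possible on a given graph.

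Our starting point is the analysis of asynchronous ADMM by Wei and Ozdaglar [1]. They weight each block of a Lyapunov function by the inverse of its update rate, so that partial updates satisfy the inequality of a full-information step. We apply this weighting to an accelerated method with stale gradients. Each agent contributes a proximal term, and its weight in the Lyapunov function is its penalty parameter multiplied by the time between its updates. The decrease of each agent's term then pays for that agent's staleness, regardless of the speeds of the others.

Our first result concerns agents that communicate through a server. For $T\ge2\tau_{\max}$, the minimax error at time $T$ is of order
$$\mathcal B(T)=\sum_{i=1}^n\Big[L_iR^2\Big(\frac{\tau_i}{T}\Big)^2+M_iR\Big(\frac{\tau_i}{T}\Big)^{1/2}\Big].\tag{2}$$
The $i$th summand is the optimal error for $f_i$ alone with $T/\tau_i$ queries. If $L_i=L/n$ and $M_i=0$, the factor $\tau_{\max}$ is replaced by $(\frac1n\sum_i\tau_i^2)^{1/2}$, which can be smaller by a factor of order $\sqrt n$.

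Our second result concerns smooth problems on a network. The leading term of our time bound is $R\sqrt{(\sum_iL_i\tau_i^2+\Gamma)/\epsilon}$, where $\Gamma$ is the value of a semidefinite program determined by the link delays. This term is optimal within a constant on every tree, and within $O(\sqrt{\log n})$ on every graph. On some graphs it improves on the bounds in terms of the diameter and of the spectral gap by a factor of order $n^{1/3}$.

The closest line of work is the theory of time complexity developed by Tyurin and Richtárik [2], [3] and Tyurin [4]. For heterogeneous data, their methods wait for every agent in each round, so the deterministic part of their bounds is proportional to $\tau_{\max}$. Delay-tolerant incremental methods [5], [6] are not accelerated. Methods with random activation [1], [7], [8], [9] let an active agent work with current information.

A second line of work studies networks. Scaman et al. [10] obtained optimal rates in terms of the diameter and of the eigengap of a gossip matrix; see also [11]. Their decentralized lower bound constructs one graph for each value of the eigengap. Even, Hendrikx and Massoulié [12] obtained non-accelerated rates that adapt to individual link delays.

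A third line, gradient sliding, separates the numbers of gradient evaluations of different terms. It was developed for two terms in [13], [14]. The nested scheme of [15] handles more terms, with a constant that grows with their number. Theorem 4.2 gives such a separation for any number of terms, with an absolute constant and with all evaluations running concurrently. To our knowledge, neither (2) nor the network bounds were known.

We also use several established tools. Acceleration by averaging follows [16], [17], [18]. Storing one quadratic model per agent follows [19], and recentering the local functions follows [20]. The lower bounds build on the chain functions of [21], [22] and the random bases of [23], [24].

Section II gives an averaging inequality. Section III states the model and the algorithms. Section IV analyzes their convergence, Section V proves the lower bounds, and Section VI concludes.

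**Basic Notation and Notions:** Norms are Euclidean, and $w_+=\max\{w,0\}$. We write $f'(x)$ for a subgradient and $F^*$ for the optimal value of (1). The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide only absolute constants.

## II. Preliminaries: Acceleration by Averaging

We call a convex function $g$ *$(L,M)$-regular* if, for all $x,y$ and all subgradients $g'(x)$,
$$g(y)\le g(x)+\langle g'(x),y-x\rangle+\tfrac L2\|y-x\|^2+M\|y-x\|.\tag{3}$$
This class [16] contains the sum of any convex $L$-smooth function and any convex $(M/2)$-Lipschitz function.

Fix an integer $N\ge1$. Let $A_k=(k/N)^2$, $\alpha_k=A_k-A_{k-1}$ for $k\ge1$, and $\alpha_0=0$. Given points $v_{-1}=v_0,v_1,\dots,v_N$, define for $1\le k\le N$
$$\bar v_k=\frac1{A_k}\sum_{j=1}^k\alpha_jv_j,\qquad z_k=\frac1{A_k}\Big(\sum_{j=1}^{k-2}\alpha_jv_j+(\alpha_{k-1}+\alpha_k)v_{k-2}\Big).\tag{4}$$
The point $z_k$ predicts $\bar v_k$ two steps ahead, which leaves time to evaluate a subgradient there. The following lemma is the standard averaging argument, adapted to this prediction.

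**Lemma 2.1.** *Let $g$ be $(L,M)$-regular and let $D^2=\sum_{k=1}^N\|v_k-v_{k-1}\|^2$. For every $u$,*
$$g(\bar v_N)-g(u)\le\sum_{k=1}^N\alpha_k\langle g'(z_k),v_k-u\rangle+\frac{18LD^2}{N^2}+\frac{6MD}{\sqrt N}.$$

*Proof.* Let $\ell(x)=g(z_k)+\langle g'(z_k),x-z_k\rangle$. Since $\ell$ is affine and $\ell\le g$,
$$A_k\ell(\bar v_k)\le A_{k-1}g(\bar v_{k-1})+\alpha_kg(u)+\alpha_k\langle g'(z_k),v_k-u\rangle,$$
where the first term on the right is zero for $k=1$. By (3), $g(\bar v_k)$ exceeds $\ell(\bar v_k)$ by at most $\frac L2\|\bar v_k-z_k\|^2+M\|\bar v_k-z_k\|$.

Write $\Delta_k=v_k-v_{k-1}$ and $e_k=\|\Delta_k\|+2\|\Delta_{k-1}\|$, so that $\sum_ke_k^2\le9D^2$. By (4),
$$A_k(\bar v_k-z_k)=\alpha_k\Delta_k+(\alpha_k+\alpha_{k-1})\Delta_{k-1}.$$
Since $\alpha_k\le2k/N^2$, this gives $\|\bar v_k-z_k\|\le2e_k/k$. Summing over $k$ telescopes the function values and leaves the error
$$\frac{2L}{N^2}\sum_ke_k^2+\frac{2M}{N^2}\sum_kke_k\le\frac{18LD^2}{N^2}+\frac{6MD}{\sqrt N}.\qquad\blacksquare$$

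## III. Asynchronous Accelerated Algorithm

### A. Problem Formulation and Assumptions

**Assumption 1** *(Local Regularity)*. Each $f_i:\mathbb R^q\to\mathbb R$ is convex and $(L_i,M_i)$-regular, with $L_i+M_i>0$.

**Assumption 2** *(Computation and Communication Times)*. Agent $i$ has an oracle that serves one query $z\in X$ at a time and returns $f_i(z)$ and $f_i'(z)$ within time $\tau_i>0$. Information travels from agent $j$ to agent $i$ in time $d(i,j)$. The agents have clocks and know these times, the constants $L_i,M_i$, and $R$.

In the *central model*, $d\equiv0$, and $\tau_i$ may include the round trip to a server. In the *network model*, $n\ge2$ and $d$ is the shortest-path metric of a connected graph whose links $e=\{i,j\}$ have delays $d_e>0$. We discard links with $d_e>d(i,j)$. We write $H=\max\{\tau_{\max},\max_{i,j}d(i,j)\}$.

An *algorithm* chooses the actions of agent $i$ at time $t$ as measurable functions of a shared random seed and of the answers that each agent $j$ has obtained by time $t-d(i,j)$. Memory, message size and local computation are unrestricted. Agent 1 returns a point of $X$ at time $T$.

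Let $\mathcal E(T)$ be the minimax expected error over all dimensions and all admissible functions and oracles, when $X$ is the ball of radius $R$ around $x^0=0$. Let $T^*(\epsilon)=\inf\{T:\mathcal E(T)\le\epsilon\}$. Our upper bounds hold for general $X$.

### B. Asynchronous Algorithm Implementation

To treat both models at once, we consider
$$\min_{x\in X^m}\ \Phi(x)=\sum_ag_a([x]_a).\tag{5}$$
Here $x$ consists of $m$ blocks, and $[x]_a$ collects the blocks on which term $a$ depends. Every block occurs in some term. The function $g_a$ is $(L_a,M_a)$-regular, and its subgradient is delivered within time $\tau_a$. We allow the delivered vector to contain an error of variance at most $\sigma_a^2$, with $\sigma_a=0$ unless stated otherwise.

Fix a horizon $T\ge\max_a\tau_a$. Term $a$ divides $[0,T)$ into $N_a=\lfloor T/\tau_a\rfloor$ equal *windows* $W_{a,1},\dots,W_{a,N_a}$, each of length at least $\tau_a$. The windows of different terms need not be aligned.

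We measure time by the probability measure $\omega(dt)=2t\,dt/T^2$. Window $W_{a,k}$ then has mass $\alpha_{a,k}=(2k-1)/N_a^2$, which is the weight used in Section II. For a trajectory $x(t)$, let
$$v_{a,k}=\frac1{\alpha_{a,k}}\int_{W_{a,k}}[x(t)]_a\,\omega(dt),$$
and define $z_{a,k}$ from these averages by (4).

### C. Asynchronous Accelerated Algorithm

Given radii $R_a>0$, set
$$\rho_a=\frac{36L_a}{N_a^2}+\frac{6M_a+2\sigma_a}{R_a\sqrt{N_a}},\qquad\beta_{a,k}=\frac{\rho_a}{\alpha_{a,k}}.\tag{6}$$

> **I. Asynchronous accelerated algorithm**
>
> **A.** Initialization: set $v_{a,-1}=v_{a,0}=[x^0]_a$. Before time $0$, obtain a subgradient $y_{a,1}$ of $g_a$ at $z_{a,1}=[x^0]_a$.
>
> **B.** At the start of window $W_{a,k}$, term $a$ does the following.
>
> a. It replaces its model by $Q_a(x)=\langle y_{a,k},[x]_a\rangle+\frac{\beta_{a,k}}2\|[x]_a-v_{a,k-1}\|^2$.
>
> b. If $k<N_a$, it requests a subgradient $y_{a,k+1}$ at $z_{a,k+1}$.
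>
> **C.** At every time $t$, the iterate is $x(t)=\arg\min_{x\in X^m}\sum_aQ_a(x)$.
>
> **D.** The output is $\bar x=\int_0^Tx(t)\,\omega(dt)$.

The point $z_{a,k+1}$ depends only on windows that have ended, and its subgradient arrives before it is needed. Step C separates over blocks, with one projection onto $X$ per block. The trajectory changes only when a window starts, so all the integrals are finite sums. In the central model, the server runs Algorithm I with $m=1$ and $g_i=f_i$.

### D. Special Case: Optimization over a Network

For the network model we assume $M_i=0$. For $\phi\in\mathbb R^n$, define
$$V(\phi)=\sum_iL_i(\phi_i-\bar\phi)^2=\frac1{2L}\sum_{i,j}L_iL_j(\phi_i-\phi_j)^2,\qquad\bar\phi=\frac1L\sum_iL_i\phi_i.$$
Let $\kappa$ attain the minimum in
$$\Gamma=\min\Big\{\sum_e\kappa_ed_e^2\ :\ \kappa\ge0,\ \sum_{e=\{i,j\}}\kappa_e(\phi_i-\phi_j)^2\ge V(\phi)\ \text{ for all }\phi\Big\}.\tag{7}$$
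This program is a weighted form of the problem of maximizing algebraic connectivity [25], [26]. Set
$$\Lambda=\Gamma+\sum_iL_i\tau_i^2,\qquad T=153R\sqrt{\Lambda/\epsilon},\qquad S=\max\{1,\lceil\log_8(LR^2/\epsilon)\rceil\}.$$

> **II. Asynchronous network algorithm**
>
> **A.** Initialization: set $\hat x=x^0$.
>
> **B.** For phases $s=1,\dots,S$:
>
> a. Compute $\nabla F(\hat x)$ along a shortest-path tree, and set $\tilde f_i(x)=f_i(x)-\langle\nabla f_i(\hat x)-\frac{L_i}L\nabla F(\hat x),x\rangle$.
>
> b. Run Algorithm I from $(x^0,\dots,x^0)$, with horizon $T_s=\max\{H,2^{s-S}T\}$, on
> $$\Phi(x_1,\dots,x_n)=\sum_i\tilde f_i(x_i)+\sum_{e=\{i,j\}}9\kappa_e\|x_i-x_j\|^2.$$
>
> c. Compute $\hat x=\frac1L\sum_iL_i\bar x_i$ along the tree and broadcast it.
>
> **C.** The output is $\hat x$.

In step b, agent $i$ holds block $x_i$, and links with $\kappa_e=0$ are omitted. The endpoints of a link evaluate its gradient by exchanging their parts of $z_{e,k}$, so its delay is $d_e$. Step b thus uses only communication between neighbors, with one vector per direction in each window.

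## IV. Convergence Analysis

### A. Preliminaries

Our Lyapunov function is $\sum_a\rho_a\|v_{a,k}-[u]_a\|^2$. By (6), the weight $\rho_a=\alpha_{a,k}\beta_{a,k}$ is the penalty of term $a$ multiplied by its $\omega$-time between updates. This is the counterpart of the inverse probabilities in [1]. The next lemma shows that it makes every term telescope on its own schedule.

**Lemma 4.1.** *Let $D_a^2=\sum_{k=1}^{N_a}\|v_{a,k}-v_{a,k-1}\|^2$. For every $u\in X^m$,*
$$\sum_a\sum_{k=1}^{N_a}\alpha_{a,k}\langle y_{a,k},v_{a,k}-[u]_a\rangle\le\sum_a\frac{\rho_a}2\big(\|[x^0-u]_a\|^2-D_a^2\big).$$

*Proof.* The optimality condition of step C gives $\sum_a\langle\nabla Q_a(x(t)),x(t)-u\rangle\le0$ for every $t$. We integrate against $\omega$ and split the integral of term $a$ over its own windows. Dropping the index $a$, window $k$ contributes
$$\alpha_k\langle y_k,v_k-u\rangle+\frac{\rho}{\alpha_k}\int_{W_k}\langle x(t)-v_{k-1},x(t)-u\rangle\,\omega(dt).$$
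The integrand is convex in $x(t)$. By Jensen's inequality, the second term is at least
$$\rho\langle v_k-v_{k-1},v_k-u\rangle=\frac\rho2\big(\|v_k-u\|^2-\|v_{k-1}-u\|^2+\|v_k-v_{k-1}\|^2\big).$$
Summing over $k$ and $a$, and dropping the final distances, proves the claim. $\blacksquare$

### B. Rate of Convergence

The next theorem shows that the errors of the individual terms add.

**Theorem 4.2.** *Suppose that, given the trajectory before $W_{a,k}$, the error $\xi_{a,k}=y_{a,k}-g_a'(z_{a,k})$ has mean zero and second moment at most $\sigma_a^2$. If $u\in X^m$ and $\|[x^0-u]_a\|\le R_a$ for all $a$, then*
$$\mathbb E\,\Phi(\bar x)-\Phi(u)\le\sum_a\Big[\frac{18L_aR_a^2}{N_a^2}+\frac{(6M_a+2\sigma_a)R_a}{\sqrt{N_a}}\Big].$$

*Proof.* For every $a$, the final average $\bar v_{a,N_a}$ equals $[\bar x]_a$. We may therefore apply Lemma 2.1 to each term and add the results.

Replacing $g_a'(z_{a,k})$ by $y_{a,k}$ in that lemma produces the error
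$$-\sum_k\alpha_{a,k}\langle\xi_{a,k},v_{a,k-1}-[u]_a\rangle-\sum_k\alpha_{a,k}\langle\xi_{a,k},v_{a,k}-v_{a,k-1}\rangle.$$
The first sum has mean zero. Let $\bar D_a^2=\mathbb ED_a^2$. Since $\alpha_{a,k}\le2/N_a$, the Cauchy–Schwarz inequality bounds the mean of the second term by $2\sigma_a\bar D_a/\sqrt{N_a}$.

With $b_a=(6M_a+2\sigma_a)/\sqrt{N_a}$, Lemma 4.1 now gives
$$\mathbb E\,\Phi(\bar x)-\Phi(u)\le\sum_a\Big[\frac{\rho_a}2(R_a^2-\bar D_a^2)+\frac{18L_a\bar D_a^2}{N_a^2}+b_a\bar D_a\Big].$$
By (6), the bracket equals $18L_aR_a^2/N_a^2+b_aR_a-b_a(\bar D_a-R_a)^2/(2R_a)$. Dropping the last term completes the proof. $\blacksquare$

**Corollary 4.3.** *In the central model, $\mathcal E(T)\le288\,\mathcal B(T)$ for all $T\ge2\tau_{\max}$.*

*Proof.* Initialization takes time $\tau_{\max}$. The remaining horizon is at least $T/2\ge\tau_{\max}$, so $N_i\ge T/(4\tau_i)$. Apply Theorem 4.2 with $u=x^*$ and $R_i=R$. $\blacksquare$

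Theorem 4.2 also covers independent unbiased oracle noise with variances $\sigma_i^2$. Merge the agents with $2^{-j-1}\tau_{\max}<\tau_i\le2^{-j}\tau_{\max}$ into one term, so that their variances add and their delays at most double. If there are $J\le1+\log_2(\tau_{\max}/\tau_{\min})$ such terms, the Cauchy–Schwarz inequality bounds the expected error by a constant times
$$\mathcal B(T)+R\Big(\frac JT\sum_i\sigma_i^2\tau_i\Big)^{1/2}.$$
We do not claim that the factor $J$ is necessary.

We next turn to the network algorithm.

**Theorem 4.4.** *Algorithm II returns a point with $F(\hat x)-F^*\le\epsilon$ within time $306R\sqrt{\Lambda/\epsilon}+7HS$.*

*Proof.* We first show that each phase reduces the previous error by a fixed factor, up to the error of Algorithm I. We then sum over the phases.

Let $G(x)=\sum_i\|\nabla f_i(x)-\nabla f_i(x^*)\|^2/(2L_i)$. Smoothness gives $G(x^0)\le LR^2/2$. The standard inequality for smooth convex functions [22, Theorem 2.1.5] gives, for $x\in X$,
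$$G(x)\le F(x)-F^*-\langle\nabla F(x^*),x-x^*\rangle\le F(x)-F^*.$$

Consider phase $s$, with input $\hat x$ and output $x^+$. Since $\sum_i\tilde f_i=F$, we have $\Phi(x^*,\dots,x^*)=F^*$. The term of link $e$ is $36\kappa_e$-smooth. We apply Theorem 4.2 with $R_i=R$, $R_e=\sqrt2R$ and $N_a\ge T_s/(2\tau_a)$, and obtain
$$\Phi(\bar x)-F^*\le\delta_s:=5184\,\Lambda R^2/T_s^2.$$

By convexity and $\sum_iL_i(x^+-\bar x_i)=0$,
$$F(x^+)\le\sum_i\tilde f_i(\bar x_i)+\sum_i\langle\nabla f_i(x^+)-\nabla f_i(\hat x),x^+-\bar x_i\rangle.$$
Young's inequality bounds the last sum by
$$9\sum_iL_i\|x^+-\bar x_i\|^2+\sum_i\frac{\|\nabla f_i(x^+)-\nabla f_i(\hat x)\|^2}{36L_i}.$$
The first part is at most the sum of the link terms of $\Phi(\bar x)$, by (7) applied to each coordinate. The second part is at most $(G(x^+)+G(\hat x))/9$. Using $G(x^+)\le F(x^+)-F^*$, we conclude that
$$F(x^+)-F^*\le\tfrac98\delta_s+\tfrac18G(\hat x).$$

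Since $\delta_s\le5184\cdot4^{S-s}\Lambda R^2/T^2$, the final error is at most
$$8^{-S}\frac{LR^2}2+\frac98\sum_{s=1}^S8^{s-S}\delta_s\le\frac\epsilon2+\frac{11664\,\Lambda R^2}{T^2}\le\epsilon.$$
Apart from its horizon $T_s$, each phase needs two rounds of queries and four traversals of the tree, which take time at most $6H$. Finally, $\sum_sT_s\le2T+HS$. $\blacksquare$

## V. Lower Bounds

### A. Preliminaries

Our hard instances assign to each coordinate an earliest time at which each agent can discover it. The first lemma adapts the random-basis argument of [23], [24] to such schedules.

**Lemma 5.1.** *Let $\mathcal S$ be a finite set, let $\delta>0$, and let $h_i:\mathbb R^{\mathcal S}\to\mathbb R$ be convex. Suppose that sets $S_i(t)\subset\mathcal S$, $t\ge0$, have the following properties.*

*(a) $S_j(t')\subset S_i(t)$ whenever $t'+d(i,j)\le t$.*

*(b) For each $i$ and $t$, there is a convex function $h_i^t$ that depends only on the coordinates in $S_i(t+\tau_i)$. It coincides with $h_i$ near every point $x$ such that $|x_s|\le\delta$ for all $s\notin S_i(t)$.*

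*Then for every algorithm and every $T$, there are a dimension $q$ and a matrix $U$ with orthonormal columns $(u_s)_{s\in\mathcal S}$ for which the following holds. On the functions $f_i(x)=h_i(U^\top x)$, with probability at least $1/2$, the output $x^{\rm out}$ satisfies $|\langle u_s,x^{\rm out}\rangle|\le\delta$ for all $s\notin S_1(T)$.*

*Proof.* Let the oracles take exactly time $\tau_i$ and return subgradients of least norm. Draw $U$ uniformly at random, and regard the output as one more query of agent 1. The number of queries is bounded independently of $q$.

Consider a modified run in which a query made by agent $i$ at time $t$ is answered using $h_i^t$. By (a), (b) and induction over the answers, everything available to agent $i$ at time $t$ is a function of the seed and of $(u_s)_{s\in S_i(t)}$.

Fix an agent $i$, a query number, and a value $S$ of the increasing family $S_i(\cdot)$. Let $z$ be that query if it is made at a time when $S_i(t)=S$, and let $z=0$ otherwise. Then $z$ is determined by the seed and $(u_s)_{s\in S}$.

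Given these, each $u_{s'}$ with $s'\notin S$ is uniform on the unit sphere of a subspace of dimension at least $q-|\mathcal S|$. Hence
$$\mathbb P\big(|\langle u_{s'},z\rangle|>\delta\big)\le\frac{R^2}{\delta^2(q-|\mathcal S|)}.$$
For large $q$, a union bound shows that none of these events occurs, with probability at least $1/2$. In that case (b) implies that every modified answer is a true answer, so the two runs coincide. Averaging over $U$ gives a fixed matrix with the stated property. $\blacksquare$

The second lemma bounds the cost of descending from a level $c$ to zero within $K$ coordinates.

**Lemma 5.2.** *Let $1\le m\le K$ be integers, $c>0$ and $\delta=c/(26K)$. If $x_r=c$ for $r\le0$ and $|x_r|\le\delta$ for $K<r\le K+m$, then*
$$\sum_{r=1-m}^K\big(|x_r-x_{r+m}|-6\delta\big)_+^2\ge\frac{m^2c^2}{8K}.$$

*Proof.* The differences $x_r-x_{r+m}$ telescope to at least $m(c-\delta)$, and there are at most $2K$ of them. The sum of the positive parts is therefore at least $mc-13K\delta\ge mc/2$. The Cauchy–Schwarz inequality gives the claim. $\blacksquare$

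Below we set $\psi(w)=(|w|-3\delta)_+^2$. This function is convex and $2$-smooth.

### B. Optimality of the Rates

In the first construction, the coordinates are indexed by time. Agent $i$ couples coordinates that are about $\tau_i$ apart. No agent can then advance faster than the clock, while every agent contributes to the error.

**Theorem 5.3.** *In either model, $\mathcal E(T)\ge\mathcal B(T)/1024$ for all $T\ge\tau_{\max}$.*

*Proof.* Let $\eta=\tau_{\min}$, $m_i=\lfloor\tau_i/\eta\rfloor$ and $K=\lfloor T/\eta\rfloor$. Then $1\le m_i\le K$ and $m_i/K\ge\tau_i/(2T)$.

Take $\mathcal S=\{1,\dots,2K\}$, $c=R/\sqrt{2K}$ and $\delta=c/(26K)$. With the convention $x_r=c$ for $r\le0$, define
$$h_i(x)=\frac{L_i}8\sum_{r=1-m_i}^K\psi(x_r-x_{r+m_i})+\frac{M_i}{2\sqrt{m_i}}\Big(\max_{0\le r\le K}\sum_{s=r+1}^{r+m_i}(c-x_s-3r\delta)\Big)_+.$$
Each coordinate occurs in at most two terms of the first sum, so the first part is $L_i$-smooth. The second part is $(M_i/2)$-Lipschitz. Every $h_i$ is nonnegative and vanishes at $(c,\dots,c)$, which has norm $R$. Thus $F^*=0$.

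Let $S_i(t)=\{s\in\mathcal S:s\le p\}$, where $p=\lfloor t/\eta\rfloor$. Property (a) is clear. To obtain $h_i^t$, keep only the indices $r\le p$ in the sum and in the maximum. This function uses only coordinates up to $p+m_i\le(t+\tau_i)/\eta$.

Suppose that $|x_s|\le\delta$ for all $s>p$. Each deleted $\psi$-term has an argument of size at most $2\delta$, so it vanishes near $x$. Each deleted candidate in the maximum is smaller than the candidate $r=p$ by at least $m_i\delta$. This proves (b).

By Lemma 5.1, with probability at least $1/2$, the coordinates $x=U^\top x^{\rm out}$ satisfy $|x_s|\le\delta$ for all $s>K$. Applying Lemma 5.2 to the first part of $h_i$, and taking $r=K$ in the second, gives
$$h_i(x)\ge\frac{L_im_i^2c^2}{64K}+\frac{M_i\sqrt{m_i}\,c}4\ge\frac{L_iR^2\tau_i^2}{512\,T^2}+\frac{M_iR}8\sqrt{\frac{\tau_i}T}.$$
Summing over $i$ and taking expectations proves the theorem. $\blacksquare$

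For the network model, define
$$\Gamma_1=\max\{V(\phi):|\phi_i-\phi_j|\le d(i,j)\text{ for all }i,j\}.$$
This is a weighted form of the spread constant of [27]. The next construction uses two chains, which an agent couples with an offset determined by $\phi_i$.

**Theorem 5.4.** *In the network model, $\mathcal E(T)\ge2^{-14}\,\Gamma_1R^2/T^2$ for all $T\ge H$.*

*Proof.* Let $\phi$ attain $\Gamma_1$, with $\phi_1=0$. Put $p_i=\lfloor\phi_i/(2\eta)\rfloor$, where $\eta\le\frac12\min_ed_e$ is small enough that $\eta^2V(p)\ge\Gamma_1/8$. Then $\eta|p_i-p_j|\le d(i,j)$ and $|p_i|\le P:=\lfloor T/\eta\rfloor$.

Use coordinates $x_s$ and $w_s$ for $1\le s\le8P$. Set $K=4P$, $c=R/(4\sqrt P)$ and $\delta=c/(26K)$, and let $x_s=w_s=c$ for $s\le0$. Define
$$h_i=\frac{L_i}4E_i,\qquad E_i=\sum_{s\le7P}\psi(x_{s-p_i}-w_{s+p_i}).$$
Only finitely many terms are nonzero. Each coordinate occurs at most once, so $h_i$ is $L_i$-smooth. As before, the constant vector $c$ has norm $R$ and shows that $F^*=0$.

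Let $S_i(t)$ contain $x_s$ if $(s+p_i-P)\eta\le t$, and $w_s$ if $(s-p_i-P)\eta\le t$. Property (a) follows from $\eta|p_i-p_j|\le d(i,j)$.

For (b), keep the terms of $E_i$ with $(s-P)\eta\le t$. These use only coordinates in $S_i(t)$. A deleted term has $s>P$, so both of its entries are coordinates outside $S_i(t)$. It therefore vanishes near the points in question.

By Lemma 5.1, with probability at least $1/2$, the output has $|x_s|\le\delta$ for all $s>K$. Fix $i,j$ with $m=2(p_i-p_j)>0$, and note that $m\le K$. For $r\le K$, term $r+p_i$ of $E_i$ compares $x_r$ with $w_{r+2p_i}$. Term $r+2p_i-p_j$ of $E_j$ compares $x_{r+m}$ with the same entry. Both indices are at most $7P$. The triangle inequality and Lemma 5.2 give
$$E_i+E_j\ge\frac12\sum_{r=1-m}^K\big(|x_r-x_{r+m}|-6\delta\big)_+^2\ge\frac{(p_i-p_j)^2c^2}{4K}.$$
It follows that
$$\sum_ih_i=\frac1{8L}\sum_{i,j}L_iL_j(E_i+E_j)\ge\frac{c^2V(p)}{16K}=\frac{R^2V(p)}{1024P^2}\ge\frac{\Gamma_1R^2}{8192\,T^2}.$$
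Taking expectations completes the proof. $\blacksquare$

It remains to compare the two network parameters.

**Lemma 5.5.** *On every network, $\Gamma\le8\ln(n)\,\Gamma_1$, and $\Gamma\le\sum_iL_id(i,o)^2$ for every agent $o$. On a tree, $\Gamma\le2\Gamma_1$.*

*Proof.* Program (7) is strictly feasible on the orthogonal complement of the constant vectors. By semidefinite duality, as in [25], [26],
$$\Gamma=\max\Big\{\sum_iL_i\|\Psi_i-\bar\Psi\|^2:\ \Psi_i\in\mathbb R^n,\ \|\Psi_i-\Psi_j\|\le d_e\text{ for all }e=\{i,j\}\Big\},$$
where $\bar\Psi=\sum_iL_i\Psi_i/L$. Replacing $\bar\Psi$ by $\Psi_o$ cannot decrease the sum, which gives the second claim.

For the first claim, take an optimal $\Psi$ and a standard Gaussian vector $\zeta$. Let $\phi_i=\langle\zeta,\Psi_i\rangle$ and $Z_e=(\phi_i-\phi_j)/d_e$. Then $\mathbb EV(\phi)=\Gamma$ and $V(\phi)\le\Gamma_1\max_eZ_e^2$. Each $Z_e$ is centered Gaussian with variance at most one, so
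$$\mathbb E\max_eZ_e^2\le4\ln\sum_e\mathbb E\exp(Z_e^2/4)\le4\ln\big(\sqrt2\,n^2/2\big)\le8\ln n.$$

On a tree, choose $o$ so that every branch at $o$ has total weight $\sum L_i\le L/2$. Let $\phi_i=\pm d(i,o)$, with one independent uniform sign for each branch. This vector is feasible for $\Gamma_1$. The Cauchy–Schwarz inequality within each branch gives $\mathbb E(\sum_iL_i\phi_i)^2\le\frac L2\sum_iL_id(i,o)^2$. Hence $\mathbb EV(\phi)\ge\frac12\sum_iL_id(i,o)^2\ge\Gamma/2$. $\blacksquare$

We can now state the time complexities.

**Theorem 5.6.** *In the central model, $\mathcal E(T)\asymp\mathcal B(T)$ for $T\ge2\tau_{\max}$, and for every $\epsilon>0$,*
$$T^*(\epsilon)\asymp\tau_{\max}+R\sqrt{\frac{\sum_iL_i\tau_i^2}\epsilon}+\Big(\frac{R\sum_iM_i\sqrt{\tau_i}}\epsilon\Big)^2.$$
*In the network model with $M_i=0$,*
$$H+R\sqrt{\frac{\sum_iL_i\tau_i^2+\Gamma/\ln n}\epsilon}\ \lesssim\ T^*(\epsilon)\ \lesssim\ H\ln\Big(2+\frac{LR^2}\epsilon\Big)+R\sqrt{\frac{\sum_iL_i\tau_i^2+\Gamma}\epsilon}.$$
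*On trees, the lower bound holds with $\Gamma$ in place of $\Gamma/\ln n$.*

*Proof.* The upper bounds are Corollary 4.3 and Theorem 4.4.

If $T<\tau_i+d(i,1)$ for some $i$, the output does not depend on $f_i$. Take $f_i=\pm\ell$ for a linear function $\ell$ of arbitrarily large slope, and let the other functions vanish. For one of the two signs the expected error is at least $R\|\nabla\ell\|$, so $\mathcal E(T)=\infty$.

Thus $\mathcal E(T)\le\epsilon$ forces $T\ge H/2$. Since $\mathcal E$ is nonincreasing, the lower bounds follow from Theorems 5.3 and 5.4, applied at time $2T$, together with Lemma 5.5. $\blacksquare$

To compare with earlier network bounds, take $\tau_i=d_e=1$ and $L_i=L/n$. Centralized acceleration and accelerated gossip have leading terms $R\sqrt{L/\epsilon}$ multiplied by the diameter and by $\gamma^{-1/2}$, respectively. Here $\gamma=\lambda_2/\lambda_{\max}$ is the eigengap of a weighted Laplacian. Our leading term is never worse. Lemma 5.5 gives $\Gamma\le L\,\mathrm{diam}^2$, and scaling the Laplacian weights by $L/(n\lambda_2)$ in (7) gives $\Gamma\le L/(2\gamma)$.

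Now attach a path of $m=\lfloor n^{1/3}\rfloor\ge2$ agents to a clique formed by the others. Lemma 5.5 gives $\Gamma\le2L$, while the diameter is at least $m$. Using the distance from the clique as a test vector shows that $\gamma\le12/(m^2-1)$ for every weighted Laplacian. For small $\epsilon$, Algorithm II therefore improves on both bounds by a factor of order $n^{1/3}$.

## VI. Conclusions

We determined, up to absolute constants, the time needed to minimize a sum of convex functions held by agents of unequal speed who communicate through a server. The optimal error is the sum of the agents' individual optimal errors. It is attained by an asynchronous accelerated method whose Lyapunov function weights each agent by the time between its updates.

For smooth problems on a network, the same method is optimal up to an additive logarithmic term on trees, and up to a further factor $O(\sqrt{\log n})$ on all graphs. We have not closed this last gap, nor removed the factor $J$ for noisy oracles. Unknown and time-varying delays also remain to be studied.
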